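\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\CH{{\mathcal H}}
\newcommand\CC{{\mathcal C}}
\newcommand\CD{{\mathcal D}}
\newcommand\CK{{\mathcal K}}
\newcommand\bC{{\mathbb C}}
\newcommand\bF{{\mathbb F}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\fs{{\mathfrak s}}
\newcommand\ft{{\mathfrak t}}
\newcommand\sF{{\mathsf F}}
\newcommand\sg{\operatorname{sig}}
\newcommand\rk{\operatorname{rk}}
\newcommand\tr{\operatorname{tr}}
\newcommand\gr{\operatorname{gr}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ind{\operatorname{Ind}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

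\begin{document}

\title{Which types detect unitarity?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciubotaru proved that the Hecke algebra of a rigid Bushnell--Kutzko type detects the unitarity of irreducible representations of a reductive $p$-adic group. We replace rigidity by a necessary and sufficient condition, valid for all self-adjoint special idempotents. The condition can fail: over every nonarchimedean local field there is a type whose Hecke algebra does not detect unitarity. It holds for all covers of supercuspidal types in depth zero and in the tame setting, some of which are not rigid, and for every self-adjoint special idempotent of $GL(n)$.
\end{abstract}

\subjclass[2020]{22E50}

\maketitle

\section{Introduction}

\subsection{}Let $G$ be the group of rational points of a connected reductive group over a nonarchimedean local field $F$ of residual characteristic $p$. Write $\CH$ for its Hecke algebra, with the involution $f^*(g)=\overline{f(g^{-1})}$. An idempotent $e\in\CH$ is \emph{special} if the irreducible smooth representations $V$ with $eV\ne0$ make up a union of Bernstein components. Then $V\mapsto eV$ is an equivalence from the product $\CC_e(G)$ of these components to the category of $e\CH e$-modules \cite[\S3]{BK2}. An irreducible smooth representation $\rho$ of a compact open subgroup $J$ is a \emph{type} if its isotypic projector $e_\rho$ is special.

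Suppose that $e$ is special and $e^*=e$. If $V$ is unitary, so is $eV$. We say that $e$ \emph{detects unitarity} if the converse holds for all irreducible $V$ in $\CC_e(G)$. Barbasch and Moy \cite{BM1,BM2} proved this for the Iwahori idempotent of a split adjoint group. Barbasch and Ciubotaru \cite{BC} treated types whose Hecke algebra is an extended affine Hecke algebra with geometric parameters, under some compatibility conditions. The most general result known to us is \cite[Theorem 1.1]{Ci}: \emph{rigid} types detect unitarity. We determine what must replace this hypothesis, and show that it cannot simply be dropped.

\subsection{}Let $B=e\CH e$. Call a matrix $h$ over $B$ (or over $\CH$) \emph{regular} if $h=h^*$ and $hh'h=h$ for some matrix $h'$ over the same algebra. A regular $h\in M_n(B)$ is \emph{positive} if $\<hu,u\>\ge0$ for every simple unitary $B$-module $U$ and all $u\in U^n$. If $h$ is regular or idempotent, then $\rk(h,U)=\dim hU^n$ is additive on exact sequences of finite dimensional modules, and so it is defined on virtual modules.

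\begin{definition}
The $*$-algebra $B$ is \emph{polarized} if every virtual module on which all positive regular matrices have rank zero gives rank zero to all idempotent matrices.
\end{definition}

In other words, the projective modules that carry a positive unimodular hermitian form should span $K_0(B)_\bQ$ up to numerical equivalence.

\begin{theorem}\label{t:main}
A self-adjoint special idempotent $e$ detects unitarity if and only if $e\CH e$ is polarized. In particular, this property depends only on the $*$-algebra $e\CH e$, and not on the group.
\end{theorem}

Rigid types give polarized algebras (\S\ref{s:rigid}), so Theorem \ref{t:main} contains \cite[Theorem 1.1]{Ci}. One would like the conclusion to hold for all types. It does not.

\begin{theorem}\label{t:counter}
Let $F$ be any nonarchimedean local field.
\begin{enumerate}
\item The group $PGSp(4,F)$ has a self-adjoint special idempotent, supported on a hyperspecial maximal compact subgroup, which does not detect unitarity.
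\item For a suitable $n$ and a finite extension $E/F$, the group $PGSp(4,F)\times GL(n,E)$ has a type which does not detect unitarity. One can take $E=F$ unless the residue field of $F$ has two elements.
\end{enumerate}
\end{theorem}

\subsection{}The types used in practice are covers, in the sense of \cite[\S8]{BK2}, of supercuspidal types in Levi subgroups. We refer to them simply as \emph{covers}. Let $\CH(G,\rho)$ be the $\rho$-spherical Hecke algebra and put $V_\rho=\Hom_J(\rho,V)$.

\begin{theorem}\label{t:covers}
\leavevmode
\begin{enumerate}
\item Let $(J,\rho)$ be a cover and let $V$ be irreducible with $V_\rho\ne0$. Assume that $V$ has depth zero, or that $p$ is odd, $G$ splits over a tame extension and $V$ contains a Kim--Yu type \cite{KY}. Then $V$ is unitary if and only if the $\CH(G,\rho)$-module $V_\rho$ is unitary.
\item Every self-adjoint special idempotent of $GL(n,F)$ detects unitarity.
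\end{enumerate}
\end{theorem}

If $G$ is tame and $p$ does not divide the order of the absolute Weyl group, every irreducible representation contains a Kim--Yu type \cite{Fi}. Adler, Fintzen, Mishra and Ohara \cite{AFMO2} identify the corresponding component with a depth zero component of a twisted Levi subgroup.

\begin{corollary}\label{c:depth}
The equivalences of \cite{AFMO2} can be normalized so that they match the irreducible unitary representations on the two sides.
\end{corollary}

Theorem \ref{t:covers}(1) allows Hecke algebras with a nontrivial $2$-cocycle, which occur \cite{AFO} and are not covered by \cite{BC}. It does not follow from \cite{Ci} either. Section 5 of the arXiv version of that paper asserts that level zero types are rigid, but \S\ref{s:nonrigid} below gives one that is not. Theorem \ref{t:covers}(1) recovers the intended conclusion for level zero types by another route.

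We do not know whether every cover of a wildly ramified component detects unitarity. Nor do we address the analogous question, raised in \cite{So}, for Bernstein's progenerators.

\subsection{}The positive results rest on Vogan's deformation of hermitian forms \cite{Vo}, used as in \cite{BM1,Ci}. The idea of testing signatures against the compact part of the cocenter is due to Ciubotaru and He, see \cite{Ci}. What we add is to run the deformation for all regular matrices at once. The resulting statement passes through Morita equivalences, so the test elements need not lie in a compact subgroup containing $J$. Positivity of Morita bimodules for Hecke algebras has been studied in other settings in \cite{KLQ,BM3}.

Section \ref{s:signature} contains the signature theorem. Theorem \ref{t:main} is proved in section \ref{s:criterion}, and Theorem \ref{t:covers} and Corollary \ref{c:depth} in section \ref{s:covers}. Section \ref{s:counter} proves Theorem \ref{t:counter} and does not use the signature theorem.

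\section{Signatures of regular matrices}\label{s:signature}

\subsection{}A \emph{hermitian representation} is a smooth representation of finite length together with a nondegenerate invariant hermitian form. A subspace is \emph{positive} if the form is positive definite on it; the zero subspace counts as positive. Tempered irreducible representations always carry a positive definite form.

For an irreducible representation $\sigma$ of a compact open subgroup $K$, let $V(\sigma)=V_\sigma\otimes\sigma$ be the isotypic subspace. Its form is the tensor product of a form on $V_\sigma$ with a positive one on $\sigma$. Hence, for $L\subset K$ open and $\lambda$ an irreducible representation of $L$,
\begin{equation}\label{e:up}
\text{if $\sigma|_L$ contains $\lambda$ and $V(\lambda)$ is positive, then $V(\sigma)$ is positive.}
\end{equation}

Let $h\in M_n(\CH)$ be regular, with $hh'h=h$, and put $f=h'h$. Then
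\[f^2=f,\qquad hf=h=f^*h.\]
The functor $\sF(V)=fV^n$ is exact, and $\dim\sF(V)=\rk(h,V)$. If $V$ is hermitian, give $\sF(V)$ the form $(v,w)\mapsto\<hv,w\>$. Let $W\subset V$ be a subrepresentation. A vector $v\in\sF(V)$ is orthogonal to $\sF(W)$ exactly when $hv\in(W^\perp)^n$. As $v=h'hv$, this gives
\begin{equation}\label{e:perp}
\sF(W)^\perp=\sF(W^\perp).
\end{equation}
In particular the form on $\sF(V)$ is nondegenerate. Let $\sg(h,V)\in\bZ$ be its positive index minus its negative index.

\begin{lemma}\label{l:devissage}
A hermitian representation $V$ has irreducible hermitian subquotients $L_j$ such that $\sg(h,V)=\sum_j\sg(h,L_j)$ for all regular $h$.
\end{lemma}

\begin{proof}
Let $L\subset V$ be irreducible. If the form is nonzero on $L$, then $V=L\oplus L^\perp$. Otherwise $\sF(L)$ is isotropic, and $\sg(h,V)=\sg(h,L^\perp/L)$ by (\ref{e:perp}). Now use induction on the length.
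\end{proof}

\subsection{}For idempotents attached to representations of compact subgroups, the next result is \cite[Theorem 2.7]{Ci}. The proof follows \cite[\S3]{Vo}.

\begin{theorem}\label{t:signature}
Let $V$ be an irreducible hermitian representation in the component $\fs$. There are irreducible tempered representations $V_i$ in $\fs$ and integers $n_i$ such that, for every regular matrix $h$ over $\CH$,
\[\sg(h,V)=\sum_i n_i\sg(h,V_i).\]
\end{theorem}

\begin{proof}
Write $V$ as the Langlands quotient of $I(P,\sigma,\nu)$, with $\sigma$ tempered and $\nu$ real. Let $|V|$ be the length of the real part of the cuspidal support of $V$, for a Weyl group invariant norm. Put
\[c(V)=|V|^2-\|\nu\|^2=|\sigma|^2.\]
Up to unramified twist, only finitely many infinitesimal characters of discrete series of Levi subgroups contribute to $\fs$ \cite[Proposition 3.1]{BDK}. So $c$ takes finitely many values on $\fs$, and we use descending induction on $c(V)$. If $\nu=0$ there is nothing to prove.

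Realize the representations $I_t=I(P,\sigma,t\nu)$, $t\ge0$, on a single space $\mathcal I$. We use the following standard facts, see \cite[XI.2]{BW}, \cite[\S5]{BM1} and \cite[\S2]{Ci}. The long intertwining operator defines invariant hermitian forms $\<~,~\>_t$ on $I_t$. After multiplication by a power of $t$ they are analytic on $[0,\infty)$, and they are degenerate for only finitely many $t\in[0,1]$. For $t>0$ the quotient by the radical is the Langlands quotient. We scale the family so that it induces the given form on $V$ at $t=1$. For $t>0$, every irreducible subquotient $L$ of the radical has a Langlands parameter strictly smaller than $t\nu$ in the dominance order, and therefore strictly shorter. Since $L$ has the same cuspidal support as $I_t$, we get $c(L)>c(V)$.

Fix $t_0$, and let $R$ be the ring of germs of analytic functions at $t_0$. Then $\mathcal I_R=\mathcal I\otimes R$ is an $\CH$-module, with submodules
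\[\mathcal I_R^m=\{v\mid\<v,\mathcal I_R\>\subset(t-t_0)^mR\}.\]
Their images in $I_{t_0}$ form the Jantzen filtration. It is finite, and the form $(t-t_0)^{-m}\<~,~\>_t$ makes its $m$-th layer $\gr^mI_{t_0}$ a hermitian representation. The module $\sF(\mathcal I_R)$ is free of finite rank over $R$. The argument for (\ref{e:perp}) shows that $\sF(\mathcal I_R^m)$ is the submodule defined in the same way by the form on $\sF(\mathcal I_R)$. Thus the Jantzen layers of the finite dimensional family $\sF(I_t)$ are the spaces $\sF(\gr^mI_{t_0})$, with their forms.

Put $s_t^m=\sg(h,\gr^mI_t)$. By \cite[\S3]{Vo}, for small $\epsilon>0$,
\[\sg(h,I_{t\pm\epsilon})=\sum_m(\pm1)^ms_t^m.\]
The signature is constant between degenerate points, so
\[\sg(h,V)=s_1^0=\sum_{m\ge0}s_0^m+2\sum_{0<t\le1}\ \sum_{m\text{ odd}}s_t^m-\sum_{m\ge1}s_1^m.\]
Apply Lemma \ref{l:devissage} to each layer on the right. The subquotients at $t=0$ are tempered, and the others satisfy the induction hypothesis. None of the choices made depends on $h$.
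\end{proof}

Set $X_V=V-\sum n_iV_i$, a virtual representation in $\fs$. If $h$ is positive semidefinite on each $V_i^n$, then
\begin{equation}\label{e:negative}
\rk(h,X_V)=\rk(h,V)-\sg(h,V).
\end{equation}
This applies to any self-adjoint idempotent $f\in\CH$, for which the rank is the value of the character at $f$. We obtain:

\begin{corollary}\label{c:negative}
For a self-adjoint idempotent $f\in\CH$ we have $\tr X_V(f)\ge0$, with equality if and only if $fV$ is positive.
\end{corollary}

\section{The proof of Theorem \ref{t:main}}\label{s:criterion}

\subsection{}Let $e$ be a self-adjoint special idempotent and $B=e\CH e$. We identify virtual $B$-modules with virtual representations in $\CC_e(G)$.

Suppose that $V$ is irreducible and $eV\neq0$ is unitary. The hermitian dual of $V$ gives the same $B$-module, so it is isomorphic to $V$. Thus $V$ has an invariant hermitian form, unique up to a real scalar, and we normalize it so that $eV$ is positive.

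\begin{lemma}\label{l:morita}
Let $f\in\CH$ be an idempotent. There is an idempotent matrix over $B$ with the same rank as $f$ on every admissible $V$ in $\CC_e(G)$. If $f=f^*$, there is also a regular matrix $h$ over $B$ with these ranks, which is positive semidefinite on $V^n$ whenever $V$ is unitary.
\end{lemma}

\begin{proof}
The algebra $\CH$ is the direct sum of $\CH e\CH$ and a $*$-stable ideal which annihilates $\CC_e(G)$. So we may assume that $f\in\CH e\CH$. Write $f=xy$, where $x$ is a row with entries in $f\CH e$ and $y$ is a column with entries in $e\CH f$. Then $yx$ is an idempotent matrix over $B$ with the same ranks as $f$. If $f=f^*$, take $h=x^*x$ and $h'=yy^*$. Then $h'h=yx$ and $hh'h=h$.
\end{proof}

We need the abstract Selberg principle (\cite{BB}, \cite[Theorem 1.6]{Da}; see \cite[Theorem 3.3]{Ci}). It says that, for an idempotent matrix $(f_{ij})$ over $\CH$, the element $\sum f_{ii}$ is congruent modulo commutators to a sum of functions supported on compact open subgroups. Such functions are linear combinations of self-adjoint idempotents.

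\begin{proof}[Proof of Theorem \ref{t:main}]
Assume that $B$ is polarized, and let $V$ be irreducible hermitian with $eV\ne0$ positive. A positive regular matrix $h$ over $B$ is semidefinite on $V^n$ and on each $V_i^n$. So $\rk(h,X_V)=0$ by (\ref{e:negative}). Therefore every idempotent matrix over $B$ has rank zero on $X_V$. By Lemma \ref{l:morita}, the same holds for the averaging idempotent of any compact open subgroup $K$. Corollary \ref{c:negative} shows that every $V^K$ is positive, so $V$ is unitary.

Conversely, assume that $e$ detects unitarity. Every simple unitary $B$-module then comes from a unitary representation, so the matrices $h$ of Lemma \ref{l:morita} are positive. Let $X$ be a virtual module on which all positive regular matrices have rank zero. Then the character of $X$ vanishes on all self-adjoint idempotents of $\CH$. By the Selberg principle, every idempotent matrix has rank zero on $X$.
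\end{proof}

\subsection{}\label{s:rigid}Let $(J,\rho)$ be a type. Consider the property:
\begin{itemize}
\item[(R)] if the character of a virtual representation $X$ in $\CC_{e_\rho}(G)$ vanishes on $e_\rho\CH(K)e_\rho$ for all compact open $K\supseteq J$, then all idempotent matrices have rank zero on $X$.
\end{itemize}
For a rigid type, \cite[\S4.3]{Ci} shows that such an $X$ is a combination of differences $i_P^G(\sigma)-i_P^G(\sigma\otimes\chi)$ with $\chi$ unramified. The rank of an idempotent is constant in a connected family, so rigid types satisfy (R). The algebras $e_\rho\CH(K)e_\rho$ are spanned by self-adjoint idempotents, which are regular and positive. Hence (R) implies that $e_\rho\CH e_\rho$ is polarized.

For any type there is a $*$-isomorphism $e_\rho\CH e_\rho\cong\CH(G,\rho)\otimes\End(\rho)$ \cite[Proposition 4.4]{BHK}. A rank one orthogonal projection in $\End(\rho)$ gives a self-adjoint special idempotent $e'$ with $e'\CH e'\cong\CH(G,\rho)$, and $e'V$ is positive if and only if $e_\rho V$ is. So the type detects unitarity if and only if $\CH(G,\rho)$ is polarized.

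\section{Covers and general linear groups}\label{s:covers}

\subsection{}We first show that the choice of cover is immaterial.

\begin{lemma}\label{l:covers}
Let $(J,\rho)$ and $(J',\rho')$ be covers, and let $V$ be irreducible hermitian. If $V(\rho)$ is nonzero and positive, then $V(\rho')$ is positive.
\end{lemma}

\begin{proof}
Let $\fs$ be the component of $V$. Choose a Levi subgroup $M$ and a supercuspidal component $\ft$ of $M$ that induce $\fs$. For $W$ of finite length in $\fs$, let $\ell(W)$ be the number of composition factors of the Jacquet module $r_PW$ that lie in $\ft$, summed over all parabolic subgroups $P$ with Levi factor $M$. The pair $(M,\ft)$ is unique up to conjugacy, so $\ell$ depends only on $\fs$.

Suppose that $(J,\rho)$ covers $(J_M,\rho_M)$. By \cite[Theorem 7.9]{BK2}, $\dim W_\rho=\dim(r_PW)_{\rho_M}$ for every such $P$. The multiplicity of $\rho_M$ is constant on the irreducible members of a supercuspidal component, since they are unramified twists of one another. Averaging over $P$ gives $\tr W(e_\rho)=a\,\ell(W)$, with $a>0$ independent of $W$. Likewise $\tr W(e_{\rho'})=a'\ell(W)$, with $a'\ge0$. So $\tr X_V(e_\rho)=0$ implies $\tr X_V(e_{\rho'})=0$, and Corollary \ref{c:negative} applies.
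\end{proof}

\subsection{}We prove Theorem \ref{t:covers}(1) when $V$ has depth zero. Assume that $V(\rho)$ is positive. A cuspidal representation of the reductive quotient of a parahoric subgroup defines a cover (\cite[\S6]{MP2}, \cite{Mo}). By Lemma \ref{l:covers}, all the corresponding isotypic subspaces of $V$ are positive.

For a facet $\phi$ of the reduced building, let $G_\phi$ be the parahoric subgroup, $G_\phi^+$ its pro-unipotent radical, and $e_\phi$ the averaging idempotent of $G_\phi^+$. Every irreducible representation of $G_\phi/G_\phi^+$ contains a cuspidal representation of some parahoric subgroup of $G_\phi$. By (\ref{e:up}), $e_\phi V$ is positive. Hence $\tr X_V(e_\phi)=0$.

Let $\Sigma$ be a finite convex subcomplex of the building. Meyer and Solleveld \cite[Theorem 2.12]{MS} prove that
\[u_\Sigma=\sum_{\phi\subset\Sigma}(-1)^{\dim\phi}e_\phi\]
is an idempotent whose image is the sum of the images of the $e_x$, for $x$ a vertex of $\Sigma$. It is visibly self-adjoint, and $\tr X_V(u_\Sigma)=0$ by linearity. So $u_\Sigma V$ is positive, by Corollary \ref{c:negative}. As $\Sigma$ grows, these subspaces exhaust a nonzero subrepresentation of $V$, which must be $V$. Thus $V$ is unitary.

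\subsection{}Now let $V$ contain a Kim--Yu type. These types are covers, so by Lemma \ref{l:covers} we may assume that $(J,\rho)$ is this type. By \cite[Theorem 4.4.1]{AFMO2} there are a twisted Levi subgroup $G^0$, a depth zero cover $(J^0,\rho^0)$ in $G^0$, and a support preserving isomorphism
\begin{equation}\label{e:AFMO}
\CH(G,\rho)\cong\CH(G^0,\rho^0).
\end{equation}
By \cite{AFMO1}, the right side is $\bC[\Omega,\mu]\ltimes\CH(W_{\mathrm{aff}},q)$, with all parameters $q_s>1$. Its standard basis elements $T_w$ are supported on distinct double cosets.

We check that (\ref{e:AFMO}) can be made to respect the involutions. Let $\dagger$ be the involution transported from the left side. Both $*$ and $\dagger$ send $T_w$ to a multiple of $T_{w^{-1}}$. Both fix each simple generator $T_s$, because no other multiple of $T_s$ has the eigenvalues $q_s$ and $-1$. For $t\in\Omega$ we have $T_t^\dagger=c(t)T_t^*$, where $c$ is a character of $\Omega$. It is positive, because $T_t^\dagger T_t$ and $T_t^*T_t$ are positive scalars. The automorphism $T_s\mapsto T_s$, $T_t\mapsto c(t)^{1/2}T_t$ then carries $\dagger$ to $*$.

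By the depth zero case and Theorem \ref{t:main}, $\CH(G^0,\rho^0)$ is polarized. So is $\CH(G,\rho)$, and therefore $(J,\rho)$ detects unitarity. This proves Theorem \ref{t:covers}(1) and Corollary \ref{c:depth}.\qed

\subsection{}We prove Theorem \ref{t:covers}(2). Let $G=GL(n,F)$, and let $V$ be an irreducible hermitian representation in the component $\fs$, with $eV\ne0$ positive. There is an $\fs$-type whose Hecke algebra is $*$-isomorphic to a tensor product $A$ of affine Hecke algebras of groups $GL(n_i)$ (\cite{BK1,BK3}; see \cite[\S1.2]{BC} for the involution). Let $A_0\subset A$ be the tensor product of the finite Hecke algebras. It is a $*$-subalgebra, and its simple modules $\lambda$ are indexed by tuples of partitions of the $n_i$. The evaluation homomorphism $A\to A_0$ extends each $\lambda$ to an $A$-module, which corresponds to an irreducible representation $V^\lambda$ in $\fs$.

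Let $\overline R$ be the rational Grothendieck group of $\fs$, modulo the classes on which all idempotents of $\CH$ have rank zero. By \cite{Ze}, it is spanned by products of essentially square integrable representations. Twisting the factors by unramified characters does not change the class in $\overline R$. So $\overline R$ has a spanning set indexed by the same tuples of partitions. Restriction to $A_0$ factors through $\overline R$ and sends $V^\lambda$ to $\lambda$. Hence the $V^\lambda$ form a basis of $\overline R$.

Write $X_V=\sum m_\lambda V^\lambda$ in $\overline R$. Corollary \ref{c:negative}, applied to the minimal projections of $A_0$, gives $m_\lambda\ge0$. Applied to $e$, it gives $\sum m_\lambda\dim eV^\lambda=0$. Since $e$ is special, every $eV^\lambda$ is nonzero. So $X_V=0$ in $\overline R$, and $V$ is unitary by Corollary \ref{c:negative}.\qed

\subsection{}\label{s:nonrigid}Here is a level zero type which is not rigid. Take $G=Sp(4,\bQ_p)$ with $p$ odd, and an Iwahori subgroup $I$. Let $\chi$ be the character of $I$ that sends $\mathrm{diag}(a,b,b^{-1},a^{-1})$ to the Legendre symbol of $a$. Its stabilizer in the affine Weyl group is $\bZ^2\rtimes\{\pm1\}^2=D_\infty\times D_\infty$. By \cite{Ro}, $\CH(G,\chi)$ has a basis indexed by this group, and it is the tensor product of $\bC[D_\infty]$ with the Iwahori--Hecke algebra of $SL(2)$.

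Each factor is freely generated by two idempotents. Their rank functions and that of $1$ are linearly independent on the four characters of the factor. So $\CH(G,\chi)$ has nine idempotents with linearly independent rank functions.

On the other hand, a compact subgroup containing $I$ fixes one of the vertices $(0,0)$, $(\frac12,0)$, $(\frac12,\frac12)$ of the alcove. Let $r_i$ and $r_i'$ be the reflections in the lines $x=i/2$ and $y=i/2$. The elements of $D_\infty\times D_\infty$ fixing one of these vertices are
\[1,\quad r_0,\quad r_1,\quad r_0',\quad r_1',\quad r_0r_0',\quad r_1r_0',\quad r_1r_1'.\]
The algebras $e_\chi\CH(K)e_\chi$, $K\supseteq I$, therefore span a space of dimension eight, and (R) fails. The missing element $r_0r_1'$ fixes a vertex that $I$ does not fix.

\section{A type which does not detect unitarity}\label{s:counter}

\subsection{}Let $G_1=PGSp(4,F)$, and let $q$ be the order of the residue field. Fix an alcove, with Iwahori subgroup $I$, and a hyperspecial vertex $x$ of it. Put
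\[K=(G_1)_{x,0},\qquad K_2=(G_1)_{x,1+},\qquad\Gamma=K/K_2.\]
The Iwahori--Hecke algebra has self-adjoint generators $T_0,T_1,T_2,T_\omega$, with relations
\begin{gather*}
(T_i-q)(T_i+1)=0,\qquad T_0T_2=T_2T_0,\qquad(T_1T_j)^2=(T_jT_1)^2\quad(j=0,2),\\
T_\omega^2=1,\qquad T_\omega T_iT_\omega=T_{2-i}.
\end{gather*}
The group $K$ corresponds to $\{T_1,T_2\}$. Let $Q$ be the parahoric subgroup corresponding to $\{T_0,T_2\}$. The semisimple algebra generated by $T_1,T_2$ has four characters and one simple module of dimension two. On the latter, $T_1$ and $T_2$ have trace $q-1$ and $T_1T_2$ has trace $0$.

Call a nonzero vector in a module \emph{marked} if it is a common eigenvector of $T_1$ and $T_2$, or if $T_0$ and $T_2$ both act on it by $-1$.

\begin{lemma}\label{l:marked}
Every nonzero finite dimensional module contains a marked vector.
\end{lemma}

\begin{proof}
Suppose that a module of dimension $d>0$ contains none. Under $T_1,T_2$ it is a multiple of the two-dimensional module. Conjugating by $T_\omega$, the same holds for $T_1,T_0$. So $\tr T_1T_2=\tr T_1T_0=0$, and the $(-1)$-eigenspaces of the commuting operators $T_0$ and $T_2$ have dimension $d/2$. These eigenspaces meet trivially, which forces $T_0+T_2=q-1$. Then $0=\tr T_1(T_0+T_2)=(q-1)^2d/2$, a contradiction.
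\end{proof}

\begin{lemma}\label{l:module}
There is a simple module $U$ with an indefinite invariant hermitian form for which all marked vectors have positive norm.
\end{lemma}

\begin{proof}
Let $U$ have an orthogonal basis $a,b,c$ with
\[\<a,a\>=\<b,b\>=-(q^2+1),\qquad\<c,c\>=(q-1)^2.\]
The vector $u=a+b+c$ has $\<u,u\>=-(q+1)^2$. Write $P_v$ for the orthogonal projection onto $\bC v$, and set
\[T_0=(q+1)P_a-1,\qquad T_2=(q+1)P_b-1,\qquad T_1=q-(q+1)P_u.\]
Let $T_\omega$ exchange $a$ and $b$ and fix $c$. These operators are self-adjoint, and only the braid relation for $T_1,T_2$ needs to be checked.

The plane spanned by $u$ and $b$ is negative definite and stable under $T_1,T_2$. On its orthogonal line, which is positive, both act by scalars. We have $\tr P_uP_b=(q^2+1)/(q+1)^2$. So, on the plane, $T_1T_2$ has determinant $q^2$ and trace
\[q^2+1-(q+1)^2\tr P_uP_b=0.\]
Thus $(T_1T_2)^2=(T_2T_1)^2=-q^2$ there. This proves the braid relation. It also shows that the plane contains no common eigenvector of $T_1,T_2$. The marked vectors therefore lie in the orthogonal line or in $\bC c$, and have positive norm.

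A nonzero submodule contains one of $a,b,c$, because $T_0,T_2$ separate them. It then contains $u$, and so it is $U$.
\end{proof}

Let $V$ be the irreducible hermitian representation of $G_1$ with $V^I=U$. It is not unitary. Let $S$ be the set of irreducible representations $\sigma$ of $\Gamma$ for which $V(\sigma)$ is positive.

\begin{proposition}\label{p:S}
Every irreducible representation $\pi$ of $G_1$ with $\pi^{K_2}\ne0$ contains a member of $S$.
\end{proposition}

\begin{proof}
By (\ref{e:up}), it suffices to find a group $L$ with $K_2\subset L\subset K$ and an irreducible representation $\lambda$ of $L/K_2$ such that $\pi(\lambda)\ne0$ and $V(\lambda)$ is positive. We use the theory of unrefined minimal $K$-types (\cite[Theorem 5.2]{MP1}, \cite[Theorem 3.5]{MP2}). Any two of them in an irreducible representation are associate. So the only ones in $V$ are the trivial representations of Iwahori subgroups.

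Suppose that $\pi$ has depth $r>0$. Then $r\le1$. Choose $y$ in the closed alcove such that $\pi$ has nonzero $(G_1)_{y,r+}$-fixed vectors, taking $y=x$ if $r=1$. Roots vary by at most $1$ on the alcove, so
\[K_2\subset(G_1)_{y,r+}\subset(G_1)_{y,r}\subset K.\]
Any character $\lambda$ of $L=(G_1)_{y,r}$ occurring in these fixed vectors is a minimal $K$-type of depth $r$. Thus $V(\lambda)=0$.

For depth zero, note that $Q/Q^+$ has type $A_1\times A_1$ and that $I^+/Q^+$ is the product of two root groups. Here $+$ denotes the pro-unipotent radical. Call a character $\theta$ of $I^+/Q^+$ generic if it is nontrivial on both root groups. The space $V^{Q^+}$ is a sum of constituents of $\Ind_I^Q1$, and only the Steinberg constituent contains generic characters. Its $I$-fixed vectors are those on which $T_0=T_2=-1$. By Lemma \ref{l:module}, $V(\theta)$ is positive. Since $K_2\subset Q^+\subset I^+\subset K$, we are done whenever $\pi$ contains a generic character.

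Now let $\pi$ have depth zero. It contains a cuspidal representation $\lambda$ of a standard parahoric subgroup $P$. After conjugating by $\omega$, we may assume that $P=Q$ or $P\subset K$. If $P=Q$, then $\lambda$ contains a generic character. If $P\subset K$ and $(P,\lambda)\ne(I,1)$, then $V(\lambda)=0$.

There remains the case $\pi^I\ne0$. By Lemma \ref{l:marked}, $\pi^I$ contains a marked vector. If $T_0=T_2=-1$ on it, then $\pi$ contains the Steinberg representation of $Q$, and hence a generic character. Otherwise it generates an irreducible constituent $\sigma$ of $\Ind_I^K1$ with $\dim\sigma^I=1$. The nonzero vectors of $V(\sigma)^I$ are marked, so $V(\sigma)$ is positive.
\end{proof}

The irreducible representations with nonzero $K_2$-fixed vectors form a union of Bernstein components \cite[3.9]{BD}. By Proposition \ref{p:S}, $e_S=\sum_{\sigma\in S}e_\sigma$ is a self-adjoint special idempotent. The space $e_SV$ is nonzero and positive, while $V$ is not unitary. This proves Theorem \ref{t:counter}(1).

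\subsection{}The idempotent $e_S$ comes from a reducible representation. To obtain a type, we realize the set $S$ as a multiplicity space for an auxiliary general linear group.

Let $\bF$ be a finite field with more than two elements, and let $\zeta$ be a nontrivial character of $\bF^\times$. For a character $\psi$ of a subgroup $A$, write $\tau^{A,\psi}$ for the $\psi$-eigenspace in a representation $\tau$. Let $\tau_0$ be the representation of $GL(n,\bF)$, by right translation, on functions $\varphi$ on the nonzero row vectors such that $\varphi(zv)=\zeta(z)\varphi(v)$.

\begin{lemma}\label{l:finite}
Let $\Delta$ be a finite group and $Y$ a nonempty finite $\Delta$-set. For some $n$ there are a subgroup $\Delta\ltimes A$ of $GL(n,\bF)$, meeting the center trivially, and a $\Delta$-invariant character $\psi$ of $A$, with these properties:
\begin{enumerate}
\item $\tau_0^{A,\psi}\cong\bC[Y]$ as representations of $\Delta$;
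\item if $\tau$ is irreducible with central character $\zeta$, then $\tau^{A,\psi}$ contains every irreducible constituent of $\bC[Y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widetilde Y$ be the disjoint union of $Y$, a second copy of $Y$, two free orbits and some fixed points. Then $\Delta$ acts on $\widetilde Y$ by even permutations. Take at least one fixed point $y_1$, and arrange that $m=|\widetilde Y|$ is divisible by $|\bF^\times|$. Let $O$ be one of the two free orbits. Put $n=2m$, and embed $\Delta$ diagonally in $GL(\bF^{\widetilde Y})\times GL(\bF^{\widetilde Y})\subset GL(n,\bF)$.

Fix a nontrivial additive character $\psi_0$ of $\bF$. The group $\mathsf U$ of matrices $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$, $a\in M_m(\bF)$, has characters $\psi_d(a)=\psi_0(\tr da)$, for $d\in M_m(\bF)$. Write $\tau^d$ for the $\psi_d$-eigenspace. Let $\CD$ be the affine space of diagonal matrices $d$ with $\sum_{y\in Y}d_y=1$. Let $A\subset\mathsf U$ consist of those $a$ for which $\tr da$ is independent of $d\in\CD$, and let $\psi$ be the common restriction of these $\psi_d$ to $A$. The group $\Delta$ preserves $\CD$, hence $A$ and $\psi$, and
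\[\tau^{A,\psi}=\bigoplus_{d\in\CD}\tau^d.\]
The elements of rank one in $\CD$ are the matrix units $E_{yy}$, $y\in Y$, and $0\notin\CD$.

(1) Let $d\in\CD$. A function $\varphi\in\tau_0^d$ satisfies $\varphi(v,w+va)=\psi_d(a)\varphi(v,w)$. If $\varphi(v,w)\ne0$, then $\tr da=0$ whenever $va=0$, so all rows of $d$ are multiples of $v$. Thus $d=E_{yy}$ for some $y\in Y$, and $v$ is a nonzero multiple of the basis vector $\epsilon_y$. It follows that $\tau_0^{E_{yy}}$ is spanned by the function $\varphi_y$ supported on such pairs and given by $\varphi_y(z\epsilon_y,w)=\zeta(z)\psi_0(w_y/z)$. The group $\Delta$ permutes the $\varphi_y$ as it permutes $Y$.

(2) Since $|\bF^\times|$ divides $n$ and $\zeta\ne1$, the representation $\tau$ does not factor through the determinant. The conjugates of $\mathsf U$ generate $SL(n,\bF)$, so $\mathsf U$ acts nontrivially. Hence, for some $j\ge1$, we have $\tau^d\ne0$ for one matrix $d$ of rank $j$, and so for all of them.

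Suppose that $j\ge2$. Choose a subset of $\widetilde Y$ of size $j$ that meets $Y$ and contains a point $y_0\in O$. Define a diagonal matrix $d$ with this support as follows. On the points in $Y$, take nonzero entries with sum $1$; this is possible because $|\bF|>2$. At $y_0$ take an entry other than $0$ and $1$, and at the remaining points take $1$. Then $d\in\CD$, and its stabilizer in $\Delta$ fixes $y_0$, so it is trivial. Thus $\tau^{A,\psi}$ contains the regular representation of $\Delta$.

Suppose that $j=1$, and let $y\in Y$. It suffices to find a nonzero vector in $\tau^{E_{yy}}$ fixed by the stabilizer $\Delta_y$, for then $\tau^{A,\psi}$ contains $\Ind_{\Delta_y}^\Delta1$. The space $\tau^{E_{yy}}$ is a representation of $GL(\bF^{\widetilde Y\setminus y})\times GL(\bF^{\widetilde Y\setminus y})$, and $\Delta_y$ lies in the product of the two special linear groups. If these act trivially, we are done. Otherwise, in one of the two factors, the group of transvections
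\[1+\sum_{z\ne y,y_1}c_zE_{zy_1}\]
acts nontrivially. Its nontrivial characters are all conjugate, so they all occur. The group $\Delta_y$ normalizes it, and for $y_0\in O$ the character $\psi_0(c_{y_0})$ has trivial stabilizer in $\Delta_y$. So $\tau^{E_{yy}}$ contains the regular representation of $\Delta_y$.
\end{proof}

\subsection{}Put $N=\prod_{\sigma\in S}\Gamma$, and let $\eta=\boxtimes_{\sigma\in S}\,\sigma$, an irreducible representation of $N$. Let $\Delta=\Gamma\times N$ act on $Y=S\times N$ as follows. The group $N$ acts by right translation, and $\Gamma$ acts on $\{\sigma\}\times N$ by left translation in the coordinate indexed by $\sigma$. The decomposition of $\bC[\Gamma]$ as a bimodule shows that
\begin{equation}\label{e:S}
\text{the $\Gamma$-constituents of $\Hom_N(\eta,\bC[Y])$ are exactly the $\sigma^\vee$, $\sigma\in S$.}
\end{equation}

Choose a finite extension $E/F$ whose residue field $\bF$ has more than two elements, and apply Lemma \ref{l:finite}. Let $Z$ be the center of $GL(n,\bF)$, and set
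\[\Lambda=\bigl((\Gamma\times N)\ltimes A\bigr)\times Z\subset GL(n,\bF).\]
Let $K'=GL(n,\mathcal O_E)$, with first congruence subgroup $K_1'$. In $G=G_1\times GL(n,E)$, define
\[\CK=\{(g,g')\in K\times K'\mid\bar g'\in\Lambda,\text{ and the $\Gamma$-component of $\bar g'$ is }\bar g\},\]
where bars denote reduction modulo $K_2$ and $K_1'$. This is a compact open subgroup, and $\CK/(K_2\times K_1')\cong\Lambda$. Let $\rho$ be the irreducible representation of $\CK$ which is trivial on $\Gamma$ and given by $\eta$, $\psi$, $\zeta$ on $N$, $A$, $Z$ respectively.

\begin{proof}[Proof of Theorem \ref{t:counter}(2)]
Let $\pi\otimes\pi'$ be an irreducible representation of $G$. It can contain $\rho$ only if
\begin{equation}\label{e:blocks}
\pi^{K_2}\ne0,\qquad(\pi')^{K_1'}\ne0,\qquad\text{and $\mathcal O_E^\times$ acts on $\pi'$ through $\zeta$.}
\end{equation}
Assume (\ref{e:blocks}). Then
\begin{equation}\label{e:mult}
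\Hom_\CK(\rho,\pi\otimes\pi')=\bigl(\pi^{K_2}\otimes M(\pi')\bigr)^\Gamma,\qquad M(\pi')=\Hom_N\bigl(\eta,((\pi')^{K_1'})^{A,\psi}\bigr).
\end{equation}
By Lemma \ref{l:finite}(2) and (\ref{e:S}), $M(\pi')$ contains $\sigma^\vee$ for every $\sigma\in S$. By Proposition \ref{p:S}, $\pi^{K_2}$ contains some $\sigma\in S$. So (\ref{e:mult}) is nonzero, and $\pi\otimes\pi'$ contains $\rho$ exactly when (\ref{e:blocks}) holds. These conditions define a union of Bernstein components \cite[3.9]{BD}. Hence $(\CK,\rho)$ is a type.

Let $\tilde\zeta$ be a unitary character of $E^\times$ that restricts to $\zeta$ on $\mathcal O_E^\times$. The locally constant functions on $E^n\setminus\{0\}$ that are homogeneous for $\tilde\zeta\,|\cdot|^{-n/2}$ form a unitarily induced representation of $GL(n,E)$. Its space of $K_1'$-fixed vectors is $\tau_0$. Let $\pi'$ be an irreducible summand with nonzero $K_1'$-fixed vectors. By Lemma \ref{l:finite}(1) and (\ref{e:S}), every constituent of $M(\pi')$ is $\sigma^\vee$ for some $\sigma\in S$. So (\ref{e:mult}) gives
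\[0\ne e_\rho(V\otimes\pi')\subset e_SV\otimes\pi'.\]
The space on the right is positive. Thus $e_\rho(V\otimes\pi')$ is a simple unitary $e_\rho\CH e_\rho$-module. The invariant form on the irreducible representation $V\otimes\pi'$ is indefinite, so this representation is not unitary.
\end{proof}

\end{document}
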